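\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Out}{\operatorname{Out}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Finding Hamilton cycles in $O(n)$ time after adversarial edge deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary sees $G\sim G(n,p)$ and deletes up to a $(1/2-\gamma)$-fraction of the edges at each vertex. For every $p\geq 0$ we give an algorithm that w.h.p., whatever the adversary does, finds a Hamilton cycle of the remaining graph or a certificate that there is none. Given adjacency lists it runs in $O(n)$ time. It is deterministic if the lists are randomly ordered, and randomized if the adversary orders them. Given the adjacency matrix it runs in $O(n/p)$ time. The running times and the constant $1/2$ are best possible. The result for lists strengthens a theorem of Anastos, which is the case without deletions.
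\end{abstract}

\section{Introduction}

Deciding whether a graph has a cycle through all of its vertices is $\mathcal{NP}$-complete \cite{karp}. On random inputs the problem is much easier. Let $G(n,p)$ be the graph on $[n]$ whose edges are present independently with probability $p$. It is Hamiltonian w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} once $np-\log n-\log\log n\to\infty$ \cite{ks}, and Bollob\'as, Fenner and Frieze \cite{bff} showed that a Hamilton cycle can then be found in polynomial time.

The fastest algorithms read only a small part of the graph, so the format of the input matters. With an adjacency matrix, $\Omega(n/p)$ queries are needed to see $n$ edges. This was matched for increasingly small $p$ by Gurevich and Shelah \cite{gs}, Thomason \cite{th}, and Alon and Krivelevich \cite{ak}. With randomly ordered adjacency lists, Angluin and Valiant \cite{av} reached time $O(n\log^2n)$ and Nenadov, Steger and Su \cite{nss} reached $O(n)$, both for $p\geq C\log n/n$. Anastos \cite{an} then gave deterministic algorithms with running times $O(n)$ and $O(n/p)$ for all $p$, and used them in \cite{an2} to bound the expected running time.

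The analyses in \cite{nss,an} treat unread entries as fresh randomness. Hamiltonicity itself survives when this randomness is tampered with. For $0<\gamma\leq 1/2$, call a spanning subgraph $H$ of $G$ a \emph{$\gamma$-subgraph} if
\[ d_H(v)\geq (1/2+\gamma)\,d_G(v)\quad\text{for every vertex } v. \]
Following Sudakov and Vu \cite{sv} and Lee and Sudakov \cite{ls}, Montgomery \cite{mo} and Nenadov, Steger and Truji\'c \cite{nst} proved that w.h.p.\ all $\gamma$-subgraphs of a random graph are Hamiltonian as soon as its minimum degree is two. There are similar results for $(n,d,\lambda)$-graphs, the $d$-regular graphs on $n$ vertices whose nontrivial eigenvalues are at most $\lambda$ in absolute value. If $d/\lambda$ is large, a Hamilton cycle exists and can be found in polynomial time \cite{dmmps}, and every $\gamma$-subgraph is Hamiltonian \cite{dklmps}. We show that the deletions do not change the order of the optimal running time in $G(n,p)$.

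\begin{center}
\begin{tabular}{lllll}
\hline
\textbf{Authors} & \textbf{Time} & $\mathbf{p(n)}$ & \textbf{Input} & \textbf{Graph}\\ \hline
Angluin, Valiant \cite{av} & $O(n\log^2n)$ & $p\geq C\log n/n$ & lists & $G$\\
Alon, Krivelevich \cite{ak} & $O(n/p)$ & $p\geq 70n^{-1/2}$ & matrix & $G$\\
Nenadov, Steger, Su \cite{nss} & $O(n)$ & $p\geq C\log n/n$ & lists & $G$\\
Anastos \cite{an} & $O(n)$, $O(n/p)$ & all & lists, matrix & $G$\\
This paper & $O(n)$, $O(n/p)$ & all & lists, matrix & any $\gamma$-subgraph\\ \hline
\end{tabular}
\end{center}

\subsection{Our results}

We use a RAM with $O(\log n)$-bit words. As in \cite{an}, the algorithms know $n$ and $p$, and the $i$th entry $L_v(i)$ of the list of $v$ can be read in constant time. It is undefined if $i$ exceeds the degree of $v$. A \emph{certificate} for $H$ is a set $S$ of $O(1)$ vertices such that no linear forest in $H$ has degree two at every vertex of $S$. It proves that $H$ is not Hamiltonian. To \emph{solve} $H$ is to output a Hamilton cycle or a certificate. An event holds \emph{with overwhelming probability} (w.o.p.) if it has probability $1-\exp(-n^{\Omega(1)})$.

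\begin{theorem}\label{thm:lists}
Fix $0<\gamma\leq1/2$ and $A>0$. There are a randomized algorithm and a deterministic algorithm, both running in $O(n)$ time, with the following property. For every $p=p(n)$, with probability $1-o(n^{-A})$ the graph $G\sim G(n,p)$ is such that for every $\gamma$-subgraph $H$ of $G$:
\begin{itemize}
\item[(a)] the randomized algorithm w.o.p.\ solves $H$, given its adjacency lists in any order;
\item[(b)] the deterministic algorithm w.o.p.\ solves $H$, given its adjacency lists in random order.
\end{itemize}
\end{theorem}

Theorem 1.1 of \cite{an} is the case $H=G$, $A=7$ of part (b). The constant $1/2$ cannot be lowered. If $np\gg\log n$, then deleting the edges across a bisection leaves a $(1/2-o(1))$-fraction of every degree, and the result has neither a Hamilton cycle nor a certificate. Randomness cannot be removed from part (a), by Observation \ref{obs:lower}.

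\begin{theorem}\label{thm:matrix}
Theorem \ref{thm:lists}(a) also holds when $H$ is given by its adjacency matrix, with running time $O(n/p)$.
\end{theorem}

For $H=G$ the matrix algorithm of \cite{an} remains stronger, as it is deterministic and makes $(1+o(1))n/p$ queries. Our proof uses only pseudorandom properties of $G$, so it also gives a worst-case result.

\begin{theorem}\label{thm:pseudo}
For every $0<\gamma\leq 1/2$ there are $c>0$ and a randomized algorithm that, given adjacency lists of a $\gamma$-subgraph of an $(n,d,\lambda)$-graph with $\lambda\leq cd$ and $d\geq\gamma\log n$, w.o.p.\ finds a Hamilton cycle in $O(n)$ time.
\end{theorem}

This includes every graph of minimum degree at least $(1/2+\gamma)n$. We do not reach the constant degrees allowed by the existence theorem in \cite{dklmps}.

Our algorithm sets aside a small absorbing path and then repeatedly merges the paths of a spanning linear forest. This plan, and the rotation of linear forests, are due to Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{dmmps}. The absorbing gadget is a standard one (see \cite{mo2}), and related structures for merging cycles appear in \cite{mu}. Searching from both ends of an alternating path is also the source of the linear running time in \cite{nss,an}. Two further ingredients make this plan run in $O(n)$ time. Lemma \ref{lem:count} shows that valid merges are so numerous that they can be found by colliding random alternating walks. It requires all paths to be short, and we maintain this with a potential based on the product of their lengths.

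Section \ref{sec:main} treats a deterministic class of graphs, and Section \ref{sec:models} deduces the three theorems. We assume throughout that $n$ is large.

\section{Hamilton cycles in mixing graphs}\label{sec:main}

For $f:[n]\to\mathbb{R}_{\geq0}$ write $|f|$ for the sum of its values and $\|f\|$ for its Euclidean norm. Let $H$ be a graph on $[n]$ with maximum degree at most $\Delta$, where $\e\log n\leq\Delta\leq n$. Put $T=\{v:d(v)<\e\Delta\}$ and $T^+=T\cup N(T)$. Two vertices of $T$ are in the same \emph{cluster} if they are joined by a path all of whose edges meet $T$. We call $H$ \emph{$(\e,\eta,\Delta)$-mixing} if the following hold.
\begin{itemize}
\item[(M1)] For all $f,g\geq0$ with $f=0$ on $T$,
\[ \sum_{u\notin T}\sum_{v\in N(u)}\frac{f(u)g(v)}{d(u)}\leq\frac{2-\e}{n}|f||g|+\eta\|f\|\|g\|. \]
\item[(M2)] If $T\neq\emptyset$, then $\Delta\leq\log^2n$, $|T|\leq n^{0.001}$, each cluster has at most $1/\e$ vertices, and each vertex outside $T$ has at most $\eta\Delta$ neighbors in $T^+$.
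\end{itemize}

The algorithm knows $\Delta$ and accesses $H$ in two ways. A call to $\mathrm{Sample}(v)$ returns each neighbor of $v$ with the same probability, which lies in $[1/(2\Delta),2/\Delta]$, and otherwise returns nothing. Calls are independent and cost one step each. Listing all neighbors of a vertex costs $\Delta$ steps. A word operation or a fair coin toss also costs one step. The set $T$ is not given, but by (M2) membership in $T$ or $T^+$ can be tested in $O(\log^4n)$ steps.

\begin{theorem}\label{thm:mixing}
For every $0<\e<1$ there are $\eta>0$ and an algorithm that w.o.p.\ solves any $(\e,\eta,\Delta)$-mixing graph in $O(n)$ steps.
\end{theorem}

Choose constants $\eta\ll\zeta\ll\beta\ll\e$. Put $\theta=2\eta$ and $m=\lceil n^{0.01}\rceil$. The letter $K$ denotes constants that depend only on $\e$ and $\beta$ and may change from line to line. For $1/\zeta\leq s\leq n$ let $r=r(s)=\lceil4\log s/\log(1/\theta)\rceil+1$. For each of the finitely many $K$ that occur,
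\begin{equation}\label{eq:r}
\theta^{r}\leq\theta s^{-4},\qquad K^{r}\leq s^{10^{-5}},\qquad Kr\leq\Delta.
\end{equation}

Fix sets $\Out(u)$ such that each vertex lies in at most two of them. A random sequence $u_0=v_0,u_1,v_1,u_2,\dots$ of vertices outside $T$ is a \emph{regular walk} if, for $i\geq1$, we have $v_i\in\Out(u_i)$ and, given the past, $u_i$ is uniform on a subset of $N(v_{i-1})$ that omits at most $2\beta\Delta$ neighbors. The choice of $v_i$ may depend on the past in any way. Such walks spread out quickly; compare the adversarial walks of \cite{dmoz}.

\begin{lemma}\label{lem:spread}
Let $E$ be an event determined by the time $u_i$ is chosen, and let $\mu_j(u)=\Pr(E,\,u_j=u)$. For $j\geq i$,
\begin{equation}\label{eq:spread}
\|\mu_j\|\leq 2\Pr(E)/\sqrt n+\theta^{j-i}\|\mu_i\|.
\end{equation}
Moreover, if $\|\mu_j\|\leq3/\sqrt n$ then $\|\mu_{j+1}\|^2\leq(2-\e/2)/n$.
\end{lemma}

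\begin{proof}
Let $\nu(v)=\Pr(E,\,v_j=v)$. Each vertex lies in at most two sets $\Out(u)$, so $\|\nu\|\leq\sqrt2\|\mu_j\|$. A step from $v$ chooses each neighbor with probability at most $(1-2\beta/\e)^{-1}/d(v)$. Thus (M1) with $f=\nu$ and $g=\mu_{j+1}$ gives
\[ \|\mu_{j+1}\|^2\leq(2-3\e/4)\Pr(E)^2/n+\theta\|\mu_j\|\|\mu_{j+1}\|. \]
Hence $\|\mu_{j+1}\|\leq\Pr(E)\sqrt{(2-3\e/4)/n}+\theta\|\mu_j\|$, and both claims follow.
\end{proof}

The constant $1/2$ enters through the next fact, which follows from $\|f+g\|^2\geq|f+g|^2/n$.

\begin{observation}\label{obs:overlap}
If $|f|,|g|\geq1-\e/16$ and $\|f\|^2,\|g\|^2\leq(2-\e/2)/n$, then $\langle f,g\rangle\geq\e/(4n)$.
\end{observation}

\subsection{Phase 1: Setting aside an absorbing path}

The following lemma is proved in Appendix \ref{app:absorber}.

\begin{lemma}\label{lem:absorber}
In $O(n)$ steps we can w.o.p.\ find a path $P_0$ with ends $a_0,b_0$ and edges $a_1b_1,\dots,a_mb_m$, all vertex disjoint, with the following properties.
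\begin{itemize}
\item[(a)] The set $U$ of their vertices avoids $T^+$ and has size at most $n^{0.02}$. Every vertex has at most $\beta\Delta$ neighbors in $U$.
\item[(b)] Given $I\subseteq[m]$ and disjoint $a_i$--$b_i$ paths $Q_i$, $i\in I$, that avoid $P_0$, we can find in $O(n)$ steps an $a_0$--$b_0$ path with vertex set $V(P_0)\cup\bigcup_{i\in I}V(Q_i)$.
\end{itemize}
\end{lemma}

The vertices $a_i,b_i$ with $0\leq i\leq m$ are the \emph{terminals}. Let $W$ consist of the terminals and the vertices outside $U$. From now on a \emph{forest} is a spanning linear forest of $H[W]$ in which terminals have degree at most one. Its components are \emph{segments}. We write $\sigma(v)$ for the segment containing $v$ and $|\sigma|$ for the number of vertices of $\sigma$. A terminal is \emph{open} if it is isolated, and any other vertex is open if its degree is less than two. Our goal is a forest without open vertices.

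\subsection{Phase 2: Covering the vertices by short paths}

\begin{lemma}\label{lem:start}
In $O(n)$ steps we can w.o.p.\ find a forest with at most $8\zeta n$ segments, each of size at most $1/\zeta$.
\end{lemma}

\begin{proof}
Let $W'=[n]\setminus U$ and let $C$ be a large constant. Call $\mathrm{Sample}(v)$ $2C$ times for each $v\in W'$. The first $C$ calls give arcs out of $v$ and the others give arcs into $v$. Keep the arcs inside $W'$.

We claim that w.o.p.\ there is an arc from $S$ to $S'$ whenever $S,S'\subseteq W'$ and $|S|+|S'|\geq(1+\zeta)n$. By symmetry assume $|S'|\geq n/2$. We have $|S\setminus T|\geq\zeta n/2$, so (M1) for the indicators of $S\setminus T$ and $[n]\setminus S'$ gives
\[ \sum_{v\in S\setminus T}\frac{|N(v)\cap S'|}{d(v)}\geq\frac{\e}{2}|S\setminus T|-\eta n\geq\frac{\e\zeta n}{8}. \]
The probability of having no such arc is thus at most $\exp(-C\e^2\zeta n/16)\leq8^{-n}$, and a union bound proves the claim.

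By K\"onig's theorem there are $|W'|-2\zeta n$ arcs with distinct tails and distinct heads. Running $\lceil1/\zeta\rceil$ phases of the Hopcroft--Karp algorithm \cite{hk} finds $|W'|-3\zeta n$ such arcs in $O(n)$ steps. They partition $W'$ into directed cycles and at most $3\zeta n$ paths.

At most $\zeta n$ of the cycles are longer than $1/\zeta$. The expected number of cycles of length at most $1/\zeta$ in the sampled digraph is at most $\sum_{j\leq1/\zeta}n\Delta^{j-1}(4C/\Delta)^j=o(n)$. Changing one call changes the largest number of disjoint such cycles by at most one. By Azuma's inequality this number is w.o.p.\ at most $\zeta n$. Delete an arc from every cycle, cut the paths into pieces of size at most $1/\zeta$, and add the terminals as isolated vertices.
\end{proof}

\subsection{Phase 3: Counting the ways to merge two paths}

Fix a forest $F$ and $1/\zeta\leq s\leq n$, and put $r=r(s)$ and $R=2r$. For $u\notin U$ let $\Out(u)=N_F(u)$ if $d_F(u)=2$, and $\Out(u)=\{u\}$ otherwise. Every vertex lies in at most two of these sets.

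A \emph{probe} is a sequence $\omega=(u_0=v_0,u_1,v_1,\dots,u_R,v_R)$ in which $v_0$ is open, $u_i\in N_H(v_{i-1})\setminus U$ and $v_i\in\Out(u_i)$ for $i\geq 1$. Its $i$th step \emph{inserts} the edge $v_{i-1}u_i$. It \emph{deletes} $u_iv_i$ if $v_i\neq u_i$, and otherwise it deletes the edge of $F$ at $u_i$, if there is one.

Let $\omega,\omega'$ be probes with $u'_R=v_R$ and $v'_R=u_R$. To \emph{switch} along them is to remove from $F$ all edges they delete and add all edges they insert. Let $F'$ be the result, and write $\Pi(F)$ for the product of the segment sizes. The pair $(\omega,\omega')$ is \emph{good} if $F'$ is a forest with fewer segments than $F$ and
\begin{equation}\label{eq:good}
\Pi(F')\geq\beta\,6^{-R}\,\Pi(F)/|\sigma(v_0)|.
\end{equation}

\begin{lemma}\label{lem:count}
Suppose $F$ has at most $\beta n$ segments, each of size at most $\ell=\min\{s^2,n^{0.999}\}$. Let $Z,Z'$ be disjoint sets of at least $n/s$ open vertices outside $T$. Let $|D|\leq\beta n/(sR^2)$ and $|B|\leq\beta n$. Then at least $(\Delta/K)^{2R}\,n/s^2$ good pairs satisfy
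\[ v_0\in Z,\quad v'_0\in Z',\quad u'_R\notin B,\quad u_i,u'_i\notin D\ \ (i\geq0),\quad u_i,u'_i\notin T^+\ \ (i\geq1). \]
\end{lemma}

\begin{proof}
We produce the pairs by a random experiment, which the algorithm does not perform.

\medskip\noindent\emph{Step 1: two guided walks.}
The first walk starts at a uniform vertex of $Z$ and the second at an independent uniform vertex of $Z'$. A walk carries out its insertions and deletions as it goes. Before step $i$ it has a current forest in which $v=v_{i-1}$ is open, and we call the segment of $v$ \emph{active}. It chooses $u=u_i$ uniformly among the neighbors of $v$ that lie outside $U\cup T^+$, are not adjacent to $v$ in the current forest, and meet no edge inserted or deleted so far. Thus $u$ has the same neighbors in the current forest as in $F$. The vertex $v_i$ is chosen as follows.
\begin{itemize}
\item If $d_F(u)\leq1$, then $v_i=u$.
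\item If $d_F(u)=2$ and $u$ is on the active segment, then $v_i$ is the neighbor of $u$ on the side of $v$. This is a P\'osa rotation \cite{posa}.
\item Otherwise, removing $u$ from its current segment would leave parts of sizes $b\leq b'$. The first walk takes $v_i$ in the smaller part and the second walk takes it in the larger part. Ties are broken by vertex labels.
\end{itemize}
In each case we obtain a forest with no more segments than before, in which $v_i\notin T$ is open. Let $a$ denote the size of the active segment. We claim that
\begin{equation}\label{eq:step}
\begin{gathered}
\text{a step of the first walk multiplies $\Pi/a$ by at least $1/2$,}\\
\text{a step of the second walk multiplies $\Pi$ by at least $1/3$.}
\end{gathered}
\end{equation}
If $u$ is on the active segment, no size changes. If it is elsewhere and $d_F(u)\leq1$, the step moves the single vertex $u$ to the active segment, and both factors are at least $1/2$. In the third case the factors are $\frac{a+b'+1}{b+b'+1}$ and $\frac{(a+b+1)b'}{a(b+b'+1)}$. This proves \eqref{eq:step}.

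The walks are coupled in one of two ways. If $s\leq n^{1/4}$, they run independently from $F$. We then put $i_0=0$ and let $\cG$ be the trivial $\sigma$-field. If $s>n^{1/4}$, the first walk runs from $F$ and also avoids $u_i=v'_0$, so that $v'_0$ stays open. The second runs from the forest reached after $r$ steps of the first, and counts the edges of those steps as inserted or deleted so far. We then put $i_0=r$ and let $\cG$ be generated by both walks up to step $r$.

In both cases the walks are independent given $\cG$. They are regular, since a step omits at most $\beta\Delta+\eta\Delta+6R+2\leq2\beta\Delta$ neighbors. By \eqref{eq:spread}, the laws of $u_i$ and $u_i'$ have norm at most
\begin{equation}\label{eq:norm}
(2+\theta^i\sqrt s)/\sqrt n.
\end{equation}
This is at most $3\sqrt{s/n}$ always, and at most $3/\sqrt n$ for $i\geq r$.

\medskip\noindent\emph{Step 2: typical behavior.}
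From here on $\sigma(\cdot)$ refers to $F$. A \emph{coincidence} is a pair $(i,j)$ with $\max\{i,j\}\geq i_0$ and $\sigma(u_i)=\sigma(u'_j)$. Consider two independent walks with the same initial laws as ours, which choose $u_i$ uniformly in $N(v_{i-1})\setminus(U\cup T^+)$ and $v_i$ uniformly in $\Out(u_i)$. They also satisfy \eqref{eq:norm}. By Cauchy--Schwarz, a given pair is a coincidence for them with probability at most $3\sqrt{\ell s/n}\leq3n^{-1/8}$ if $s\leq n^{1/4}$, and at most $3\sqrt{\ell/n}$ otherwise. Our joint law is at most $4^{2R}$ times theirs. Hence, by \eqref{eq:r}, our walks have at most $n^{-0.0004}$ coincidences in expectation.

Put $\tau=n^{-0.0002}$. A segment $\sigma$ is \emph{heavy} for the first walk if $\sum_{i\geq i_0}\Pr(u_i\in\sigma\mid\cG)\geq\tau$, and likewise for the second. A vertex $u$ is \emph{central} if $\sigma(u)-u$ has two components, each of size at least $\beta|\sigma(u)|$. At most $4\beta n$ vertices of $W$ are not central. Let $E$ be the event that
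\begin{itemize}
\item[(a)] no $u_i$ is in $D$, $u_R\notin B$, and $u_r$ and $u_R$ are central;
\item[(b)] $\sigma(u_i)\neq\sigma(u_j)$ whenever $i<j$ and either $j=R$ or $i\leq r\leq j$;
\item[(c)] no $\sigma(u_i)$ with $i\geq i_0$ is heavy for the second walk, and there is no coincidence $(i,j)$ with $j<i_0$.
\end{itemize}
This event is determined by $\cG$ and the first walk. Define $E'$ symmetrically.

By \eqref{eq:norm} and Cauchy--Schwarz, (a) fails with probability $O(\sqrt\beta)$. For (b), apply \eqref{eq:spread} to the events $\{u_i\in\sigma\}$. If $\pi$ is the law of $u_i$, then
\[ \Pr(\sigma(u_i)=\sigma(u_j))\leq\sum_\sigma\sqrt{|\sigma|}\Big(\frac{2\pi(\sigma)}{\sqrt n}+\theta^{j-i}\|\pi1_\sigma\|\Big)\leq2\sqrt{\ell/n}+2\theta^{j-i}+\theta^j\sqrt s. \]
All pairs in (b) have $j\geq r$, and the sum over them is $O(\theta)$. By conditional independence, (c) fails with probability at most $(1+1/\tau)n^{-0.0004}=o(1)$. The same bounds hold for $E'$. By Markov's inequality, with probability at least $1/2$ the outcome of $\cG$ satisfies $\Pr(E\mid\cG),\Pr(E'\mid\cG)\geq1-\e/16$.

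\medskip\noindent\emph{Step 3: the walks meet.}
Condition on such an outcome, and let $\mu_i$ be the conditional law of $u_i$. In both couplings \eqref{eq:r} gives $\theta^{R-i_0}\sqrt n\|\mu_{i_0}\|\leq\theta/s$. So \eqref{eq:spread} yields
\begin{equation}\label{eq:cond}
\theta^{R-i}\sqrt n\,\|\mu_i\|\leq2\theta^{R-i}+\theta/s\qquad(i_0\leq i\leq R).
\end{equation}
In particular $\|\mu_{R-1}\|\leq3/\sqrt n$, so $\|\mu_R\|^2\leq(2-\e/2)/n$. The same holds for the second walk. Orient the segments of $F$ and write $u^+$ for the successor of $u$. By Observation \ref{obs:overlap}, the event $M=E\cap E'\cap\{u'_R=u_R^+\}$ has probability at least $\e/(4n)$.

We now discard the outcomes in $M$ that have a coincidence $(i,j)\neq(R,R)$. By (b) and (c), such a coincidence has $i_0\leq i,j<R$ and lies on a segment that is heavy for neither walk. Let $f_{i,\sigma}(z)=\Pr(u_i\in\sigma,\,u_R^+=z)$ and $g_{j,\sigma}(z)=\Pr(u'_j\in\sigma,\,u'_R=z)$. With $\sigma$ ranging over these segments, \eqref{eq:spread} and the triangle inequality give
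\[ \Big(n\sum_\sigma\|f_{i,\sigma}\|^2\Big)^{1/2}\leq2\Big(\sum_\sigma\mu_i(\sigma)^2\Big)^{1/2}+\theta^{R-i}\sqrt n\,\|\mu_i\|\leq2\sqrt\tau+\theta^{R-i}\sqrt n\,\|\mu_i\|. \]
By \eqref{eq:cond}, the right side summed over $i_0\leq i<R$ is at most $5\theta$. The same holds for $g$. By Cauchy--Schwarz the discarded probability is at most
\[ \sum_{i,j,\sigma}\langle f_{i,\sigma},g_{j,\sigma}\rangle\leq25\theta^2/n\leq\e/(8n). \]
Averaging over $\cG$, with probability at least $\e/(16n)$ the event $M$ holds and $(R,R)$ is the only coincidence.

\medskip\noindent\emph{Step 4: the pair is good.}
Take such an outcome and redefine $v_R=u'_R$ and $v'_R=u_R$. We check that the first $R-1$ steps of the two walks can be carried out together. If $s\leq n^{1/4}$, they involve disjoint sets of segments.

If $s>n^{1/4}$, carry out $r$ steps of the first walk and then $r$ steps of the second. By (a) and (b), the two active segments are now pieces of $\sigma(u_r)$ and $\sigma(u'_r)$, and neither walk ever visits the other's piece. Steps $r+1,\dots,R-1$ of either walk involve only its own piece and segments of $F$ that are visited neither by its first $r$ steps nor by the other walk. So they act exactly as they did in the experiment.

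In both cases the second walk does not change the active segment of the first. By \eqref{eq:step} we reach a forest with $\Pi\geq6^{-R}a\,\Pi(F)/|\sigma(v_0)|$, whose two active segments are distinct and have sizes $a$ and $a'$. The segment $\sigma(u_R)$ is a third, untouched segment. The last step splits it into parts of sizes $c$ and $c'$ and attaches these to the active segments. This lowers the number of segments by one. As $u_R$ is central, it multiplies $\Pi$ by
\[ \frac{(a+c)(a'+c')}{aa'(c+c')}\geq\frac{\beta}{a}. \]
So the pair is good. Each outcome has probability at most $(s/n)^2(2/(\e\Delta))^{2R}$, and the count follows.
\end{proof}

\subsection{Phase 3: Merging many paths at once}

Given a parameter $\Lambda\geq1$, to \emph{trim} a forest is to cut segments of size more than $9\Lambda$ until none is left, each cut leaving at least a third of the segment on either side. Trimming creates segments, so we measure progress by
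\[ \Phi=\sum_\sigma\log\frac{\Lambda}{|\sigma|}\ \geq\ -\frac n\Lambda. \]
Trimming does not increase $\Phi$. By \eqref{eq:good}, switching along a good pair increases $\Phi$ by at most
\begin{equation}\label{eq:phi}
\log\frac{6^R|\sigma(v_0)|}{\beta\Lambda}.
\end{equation}
In a trimmed forest, a switch followed by trimming changes $O(R)$ segments and $O(R)$ edges.

A \emph{random probe} from $v_0$ takes $u_i=\mathrm{Sample}(v_{i-1})$ and $v_i$ uniform in $\Out(u_i)$. It is abandoned if a call returns nothing or a vertex of $U$. Each probe from $v_0$ is produced with probability at least $(4\Delta)^{-R}$.

\begin{algorithm}[H]
\caption{Merge$(X,Y,s)$}
\begin{algorithmic}[1]
\State Put $\kappa=\lceil s^{0.6}\rceil$, $J=\lceil ns^{-1.1}\rceil$, $w=\lceil|Y|/s^3\rceil$ and $h=\lceil|Y|/w\rceil$.
\State From each $x\in X$ generate a Poisson$(\kappa)$ number of random probes. Store each probe in the cell $v_R$ of a table indexed by $[n]$.
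\State Split $Y$ into $w$ blocks of size at most $h$. Generate $\kappa h$ \emph{passes}. A pass makes one attempt at a random probe per block, and each vertex of the block is its start with probability at least $1/(2h)$.
\For{each probe $\omega'$ from line 3, in order}
\State Let $\omega$ be the first probe in cell $u'_R$, if there is one.
\State If $(\omega,\omega')$ is good for the current forest and $|\sigma(v_0)|\leq s$, then switch and trim.
\State If $J$ switches have been made, then stop.
\EndFor
\State Return FAILURE.
\end{algorithmic}
\end{algorithm}

The blocks ensure that choosing a start needs only $O(\log s)$ coin tosses.

\begin{lemma}\label{lem:merge}
Suppose the forest is trimmed, $9\Lambda\leq\min\{s^2,n^{0.999}\}$, and there are at most $\beta n$ segments throughout the call. Suppose also that one of the following holds.
\begin{itemize}
\item[(i)] $1/\zeta\leq s\leq n^{0.99}$, and $X=Y$ is a set of between $8n/s$ and $10^4n/s$ open vertices.
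\item[(ii)] $s=n$, $X=\{x\}$ and $Y=\{y\}$, where $x\neq y$ are open vertices outside $T$.
\end{itemize}
Then w.o.p.\ Merge makes $J$ switches and takes $O(|X|s^{0.6}\log^2s)$ steps.
\end{lemma}

\begin{proof}
We store each segment in a balanced binary tree with subtree sizes and reversal flags. Locating a vertex, splitting, reversing and joining then cost $O(\log s)$ steps. A pair cuts the segments it visits into $O(R)$ intervals, so it can be tested and applied in $O(\log^2s)$ steps. The table is initialized once and cleaned after each call.

A Poisson$(1)$ variable is obtained by proposing $j\geq0$ with probability $2^{-j-1}$ and accepting with probability $2^{j-1}/j!$. With fair coins this takes a time with an exponential tail. We use $\kappa|X|\geq n^{0.6}$ such variables, so w.o.p.\ their sum and their cost are $O(\kappa|X|)$. Line 3 makes at most $2\kappa|Y|$ attempts. This gives the time bound.

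Reveal the probes of line 3 one by one, and reveal a cell only when it is looked up. Since the numbers in line 2 are Poisson, the cells are independent. Consider a pass that is completed with fewer than $J$ switches made in total, and let $F$ be the forest at its beginning. Define three sets.
\begin{itemize}
\item $D_1$ consists of the ends of the edges changed in this call before the pass. Its size is $O(R(J-1))$.
\item $D_2$ consists of the vertices of the segments of $F$ that change before the last attempt of the pass. Its size is $O(Rs^2(w-1))$.
\item $B$ consists of the cells looked up by the end of the pass and the cells whose expected number of probes exceeds one. Its size is at most $3\kappa|X|\leq\beta n$.
\end{itemize}
By \eqref{eq:r}, $D=D_1\cup D_2$ has size at most $\beta n/(sR^2)$. In case (ii) it is empty, and we take $Z=X$ and $Z'=Y$. In case (i), the vertices of $X\setminus D_1$ are still open, and at most $2n/s$ of them lie on segments larger than $s$. Also $|T|,|D_1|\leq n/s$. So $X\setminus(T\cup D_1)$ contains disjoint sets $Z,Z'$ of at least $n/s$ vertices on segments of size at most $s$.

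Take a pair $(\omega,\omega')$ given by Lemma \ref{lem:count}. It avoids $D_1$, so $\omega$ and $\omega'$ were probes when the call began. It avoids $D_2$, so it passes the test of line 6 at the turn of any block. Its cell is outside $B$, so at the turn of the block containing $v'_0$ the cell is unrevealed. The conditional probability that this block then produces $\omega'$ and the cell holds just one probe, equal to $\omega$, is at least $\kappa(4\Delta)^{-2R}/(2eh)$. These events are disjoint for different pairs with the same block.

Let $p_i$ be the conditional probability that the $i$th attempt of line 3 leads to a switch. Summing over pairs and passes, on every outcome that ends in FAILURE we have
\[ \sum_ip_i\geq\kappa^2K^{-R}n/s^2\geq ns^{-0.9}. \]
If $S_j$ counts the switches in the first $j$ attempts, then $\exp(\sum_{i\leq j}p_i/2-S_j)$ is a supermartingale. So FAILURE has probability at most $\exp(J-ns^{-0.9}/2)\leq\exp(-n^{0.1}/4)$.
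\end{proof}

\begin{algorithm}[H]
\caption{Phase 3}
\begin{algorithmic}[1]
\While{the number $k$ of segments exceeds $20m$}
\State Put $s=20n/k$ and $\Lambda=s^{1.005}$.
\State Repeat Merge$(X,X,s)$, with $X$ the current set of open vertices, until at most $k/2$ segments remain.
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:phase3}
W.o.p.\ Phase 3 takes $O(n)$ steps and ends with at most $20m$ segments, each of size at most $9n^{0.995}$.
\end{lemma}

\begin{proof}
Consider one iteration. We have $1/\zeta\leq s\leq n^{0.99}$. The forest is trimmed, because $\Lambda\geq 1/\zeta$ and $\Lambda$ grows between iterations. Initially $\Phi\leq k\log\Lambda$, and by \eqref{eq:r} and \eqref{eq:phi} each switch lowers $\Phi$ by at least $1$.

If at some moment there are $k'\geq k$ segments, then Jensen's inequality gives $\Phi\geq k'\log(\Lambda k'/n)\geq0.005k'\log s$. Thus $k'\leq201k\leq\beta n$. At most $m+1$ segments have no open vertex, so every call has $0.4k\leq|X|\leq402k$. Hence Lemma \ref{lem:merge}(i) applies.

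Since $\Phi\geq-k$, there are $O(k\log s/J)=O(s^{0.1}\log s)$ calls. They take $O(ns^{-0.3}\log^3s)$ steps in total. As $s$ at least doubles between iterations, these costs sum to $O(n)$.
\end{proof}

\subsection{Phase 4: Closing the cycle}

We first deal with $T$. While some vertex of $T$ is open, let $S$ be its cluster. Try all the at most $\Delta^{2/\e}$ choices of two edges at each vertex of $S$, looking for a linear forest $L$ with degree two on $S$. If there is none, output the certificate $S$. Otherwise delete the forest edges meeting $V(L)$ and add $L$. This gives a forest, as $V(L)\subseteq T^+$ avoids $U$. It adds $O(1)$ segments and affects no other cluster. After at most $|T|$ such repairs there are at most $21m$ segments and no vertex of $T$ is open.

From now on we leave the edges at $T$ alone. Probes are also abandoned if some $u_i$ with $i\geq1$ lies in $T^+$. This costs a factor $O(\log^4n)$ in time and loses none of the pairs of Lemma \ref{lem:count}. Trimming avoids edges meeting $T$, which is possible since a segment has at most $2/\e$ consecutive such edges.

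Put $\Lambda=n^{0.995}$. The remaining open vertices may all lie on long segments, where \eqref{eq:phi} gives no progress. We therefore create two open vertices on short segments and use them as starts.

\begin{algorithm}[H]
\caption{Close}
\begin{algorithmic}[1]
\While{there is an open vertex}
\If{no terminal is isolated}
\State Choose a terminal $a$ with $|\sigma(a)|$ minimum and delete its forest edge $ax$.
\State Choose an open vertex $y\notin\{a,x\}$ and call Merge$(\{x\},\{y\},n)$.
\EndIf
\State Choose an isolated terminal $a$ and an open vertex $y\neq a$, and call Merge$(\{a\},\{y\},n)$.
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:close}
W.o.p.\ Close terminates in $o(n)$ steps.
\end{lemma}

\begin{proof}
We first check that the choices are possible. Let the deficiency of $v$ be $1-d_F(v)$ for a terminal and $2-d_F(v)$ otherwise. The total deficiency is even. After line 3 it is at least $4$, of which $a$ and $x$ account for at most $3$. So $y$ exists in line 4. That call leaves $a$ isolated, since $a$ belongs to no probe. In line 6, $y$ exists by parity. Lemma \ref{lem:merge}(ii) applies to both calls.

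The terminals lie on at least $m+1$ segments, so $|\sigma(x)|\leq n^{0.99}$ in line 4. Line 3 increases $\Phi$ by at most $\log(2\Lambda)$. By \eqref{eq:phi} and \eqref{eq:r}, lines 3, 4 and 6 together increase $\Phi$ by at most
\[ \log(2\Lambda)+\log\frac{6^Rn^{0.99}}{\beta\Lambda}+\log\frac{6^R}{\beta\Lambda}=\log\frac{2\cdot36^R}{\beta^2n^{0.005}}\leq-1. \]
Line 6 alone also lowers $\Phi$ by at least $1$. Initially $\Phi\leq21m\log n$, and always $\Phi\geq-m$. So there are $O(m\log n)$ iterations, and the number of segments stays $O(m\log^2n)$. Each iteration takes $n^{0.6+o(1)}$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Run the four phases, and return FAILURE if a subroutine fails or the $O(n)$ bound is exceeded. W.o.p.\ we obtain a certificate or a forest in which every segment joins two terminals. In the latter case add the pairs $a_ib_i$, $0\leq i\leq m$. This partitions $W$ into cycles, each containing an added pair. From every cycle not containing $a_0b_0$ remove one pair $a_ib_i$, leaving an $a_i$--$b_i$ path $Q_i$ of $H$. In the remaining cycle, replace $a_0b_0$ by the path from Lemma \ref{lem:absorber}(b). The result is a Hamilton cycle of $H$.
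\end{proof}

\section{Hamilton cycles in the adjacency lists and adjacency matrix models}\label{sec:models}

Put $p^*=0.9999\log n/n$. The next lemma is proved in Appendix \ref{app:random}.

\begin{lemma}\label{lem:random}
Given $\gamma$ and $A$ there are $C,\e>0$ such that the following holds for every fixed $\eta>0$. If $p\geq p^*$ and $\Delta=\min\{n,\lceil Cnp\rceil\}$, then with probability $1-o(n^{-A})$ every $\gamma$-subgraph of $G(n,p)$ is $(\e,\eta,\Delta)$-mixing.
\end{lemma}

\subsection{Arbitrarily ordered lists and the adjacency matrix}

With lists, $\mathrm{Sample}(v)$ reads $L_v(i)$ for a uniform $i\leq2^{\lceil\log_2\Delta\rceil}$. Every step then takes constant time. With the matrix, $\mathrm{Sample}(v)$ reads $\lceil n/\Delta\rceil$ independent uniform entries of row $v$ and returns the first neighbor seen. A given neighbor is returned with probability between $(1-e^{-d(v)/\Delta})/d(v)\geq1/(2\Delta)$ and $2/\Delta$. Reading a whole row takes time $n$, so every step takes time $O(n/\Delta)$. Thus Theorem \ref{thm:mixing} and Lemma \ref{lem:random} give Theorems \ref{thm:lists}(a) and \ref{thm:matrix} for $p\geq p^*$.

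For a $\gamma$-subgraph of an $(n,d,\lambda)$-graph take $\Delta=d$ and $\e=\gamma$. Then $T=\emptyset$, and the left side of (M1) is at most
\[ \frac{d|f||g|/n+\lambda\|f\|\|g\|}{(1/2+\gamma)d}. \]
So Theorem \ref{thm:pseudo} holds with $c=\eta/2$.

The following adapts an adversary argument of Goel, Kapralov and Khanna \cite{gkk}.

\begin{observation}\label{obs:lower}
Let $np\geq C\log n$ with $C$ large. W.h.p., every deterministic algorithm that finds a Hamilton cycle of $G(n,p)$, and reads each edge of that cycle, makes at least $n^2p/20$ queries on some ordering of the lists.
\end{observation}

\begin{proof}
W.h.p.\ every vertex has at least $np/5$ neighbors in $S=[\lfloor n/4\rfloor]$. Fill each newly queried position with an unused neighbor in $S$, as long as there is one. A Hamilton cycle has at least $n/2$ edges avoiding $S$. They are read from at least $n/4$ lists, and each of these lists was queried at least $np/5$ times.
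\end{proof}

\subsection{Randomly ordered lists}

As in \cite{av}, we take the random bits from the input. Let $b=\lceil\e\Delta\rceil$, and let $q$ be the power of two in $(b/4,b/2]$. For a large constant $C'$, take the first $\lceil C'n/b\rceil$ lists that have at least $b$ entries. Sort the first $b$ entries of each by one radix sort, in $O(n)$ time. The sorting permutations are independent and uniform, and they are independent of the resulting partly sorted lists.

In each permutation, for $j=b,b-1,\dots,q$, record the position $i_j$ of the value $j$ and swap that value into position $j$. The $i_j$ are independent, and $i_j$ is uniform on $[j]$. Keep those with $i_j\leq q$. By the Chernoff bound we w.o.p.\ obtain at least $C'n/10$ independent uniform elements of $[q]$. A step of the randomized algorithm uses at most $\lceil\log_2\Delta\rceil\leq2\log_2q$ bits. So these elements suffice to run it on the partly sorted lists. This proves Theorem \ref{thm:lists}(b) for $p\geq p^*$.

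\subsection{Small $p$}

If $p<p^*$, we search for an isolated vertex among the first $\lfloor n/\log n\rfloor$ vertices. Such a vertex is a certificate. The search takes time $O(n)$ with lists and $O(n^2/\log n)=O(n/p)$ with the matrix.

It suffices to find such a vertex in $G$, and by monotonicity we may take $p=p^*$. Expose the neighborhoods of these vertices in turn, skipping any vertex adjacent to an exposed one. Each exposed vertex is isolated with conditional probability at least $(1-p)^n\geq n^{-0.99995}$. With probability $1-n^{-\omega(1)}$ all degrees are at most $\log^2n$, and then at least $n/(2\log^3n)$ vertices are exposed. So the search fails with probability $n^{-\omega(1)}$. This completes the proofs of Theorems \ref{thm:lists} and \ref{thm:matrix}.

\appendix

\section{The absorbing path: proof of Lemma \ref{lem:absorber}}\label{app:absorber}

Put $t=r(n)$. During the construction $U$ is the set of vertices used so far, and a vertex is \emph{free} if it lies outside $U\cup T^+$. A \emph{free walk} moves to a uniform free neighbor at each step. For $x,y\in U$, the procedure Connect$(x,y)$ runs $\lceil\sqrt n\rceil$ independent free walks of length $t$ from $x$ and as many from $y$. It returns the first pair of walks that end at the same vertex and together form an $x$--$y$ path, or a cycle if $x=y$. If there is no such pair, it starts again. The two returned walks are called \emph{halves}.

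\begin{lemma}\label{lem:connect}
Suppose $U$ avoids $T^+$ and every vertex has at most $\beta\Delta$ neighbors in $U$. Then Connect takes $n^{1/2+o(1)}$ steps in expectation, and the law of each half is at most $K$ times that of a free walk.
\end{lemma}

\begin{proof}
Free walks are regular, with $\Out(u)=\{u\}$. By \eqref{eq:spread}, from any start outside $T$ the law after $j\geq1$ steps has norm at most
\[ \rho_j=2/\sqrt n+\theta^{j-1}\sqrt{2/(\e\Delta)}. \]
We have $\rho_j\leq3/\sqrt n$ for $j\geq\lfloor t/2\rfloor$. By Lemma \ref{lem:spread} and Observation \ref{obs:overlap}, a walk from $x$ and a walk from $y$ end at the same vertex with probability at least $\e/(4n)$.

Let $d'(v)\in[\e\Delta/2,\Delta]$ be the number of free neighbors of $v\notin T$. Give a walk with free interior the weight $\Delta^{-1}\prod1/d'(v)$, the product being over its interior positions. Up to a factor $K$, this is the probability that one free walk traces it, or that two free walks from its ends trace it together. By Cauchy--Schwarz, the walks of length $j\geq2$ between two given vertices outside $T$ have total weight at most $K\rho_{\lfloor j/2\rfloor}^2$. In particular, a free walk of length $t$ ends at a given vertex with probability at most $K/n$.

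An $x$--$y$ walk of length $2t$ that repeats an interior vertex consists of an $x$--$y$ walk of some length $j$ and a closed walk attached at one of its interior positions. So such walks arise with probability at most
\[ K\sum_{j=2}^{2t-2}j\,\rho^2_{\lfloor j/2\rfloor}\,\rho^2_{\lfloor t-j/2\rfloor}\leq\frac{Kt}{n}\Big(\frac tn+\frac1\Delta\Big)\leq\frac{\e}{8n}, \]
by \eqref{eq:r}. Let $N$ count the suitable pairs in one trial. Then $\E N\geq\e/8$, while the bound $K/n$ on endpoints gives $\E N^2\leq K$. So a trial succeeds with probability at least $1/K$, which gives the time bound. A given pair $(\omega,\omega')$ is returned with probability at most $Kn\Pr(\omega)\Pr(\omega')$. Summing over the $\omega'$ that end where $\omega$ does gives at most $K\Pr(\omega)$, and symmetrically for $\omega'$.
\end{proof}

\paragraph{The construction.}
An attempt has $m$ rounds. Round $i$ chooses a uniform free vertex $a_i$ and calls Connect$(a_i,a_i)$. Label the resulting cycle
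\[ a_i,\ x_0,\ x_1,\dots,x_{t-2},\ z,\ y_{t-2},\dots,y_1,\ b_i. \]
For $j=1,\dots,t-2$ let $S_j=\mathrm{Connect}(x_j,y_j)$. If $i>1$, also connect $x_0$ to the vertex $z$ of the previous round. All new vertices join $U$ at once. A round makes at most $t$ calls and uses at most $2t^2$ vertices.

For any $a_i$--$b_i$ path $Q_i$ avoiding the other vertices of the round, both
\[ x_0\,x_1S_1y_1\,y_2S_2x_2\,x_3\cdots z\qquad\text{and}\qquad x_0\,a_iQ_ib_i\,y_1S_1x_1\,x_2S_2y_2\,y_3\cdots z \]
are paths from $x_0$ to $z$ through all the $S_j$. Their vertex sets differ by exactly $V(Q_i)$. Let $P_0$ consist of the paths of the first kind and the connections between rounds. Then (b) holds.

We abort the attempt if it takes more than $n^{0.6}$ steps, or as soon as some vertex has more than $\beta\Delta$ neighbors in $U$. The latter is impossible if $\Delta>n^{0.05}$, and otherwise it can be monitored in $O(|U|\Delta)$ steps. By Lemma \ref{lem:connect} and Markov's inequality, the time limit is exceeded with probability $o(1)$. We show the same for the second condition. Then one of $n^{0.1}$ independent attempts w.o.p.\ succeeds, which proves the lemma.

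\paragraph{No vertex has many neighbors in $U$.}
Assume $\Delta\leq n^{0.05}$ and fix a vertex $v$. From any start outside $T$, a free walk visits $N(v)$ at one of the times $2,\dots,t$ with probability at most $\sum_{j=2}^t\sqrt\Delta\,\rho_j\leq\sqrt\theta$. By the Markov property, it makes more than $2j$ visits with probability at most $\theta^{j/2}$. Let $Y$ be a quarter of the number of vertices of $N(v)$ used by one call, rounded up. By Lemma \ref{lem:connect}, given the past, $\Pr(Y>j)\leq K\theta^{j/2}$ for all $j\geq0$. Hence $\E\,\theta^{-Y/4}\leq\theta^{-1/2}$. The values of $Y$ in a round therefore sum to at least $6t$ with probability at most $\theta^t\leq n^{-4}$. So w.h.p.\ no round uses more than $25t$ neighbors of any vertex.

Next, suppose the start of a half takes each value with probability at most $c$. The degrees form an invariant measure for the simple random walk on $H$, and a free step has at most twice its transition probabilities. So each position of the half takes each value with probability at most $K2^tc$. Every vertex used in round $j$ is reached from $a_j$ or $a_{j-1}$ along at most two halves. Thus, given rounds $1,\dots,j-2$, round $j$ uses a vertex of $N(v)$ with probability at most $Kt^24^t\Delta/n\leq n^{-0.8}$. The probability that some neighborhood meets two nonconsecutive rounds is at most $nm^2n^{-1.6}=o(1)$. So w.h.p.\ every vertex has at most $50t\leq\beta\Delta$ neighbors in $U$. \qed

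\section{Random graphs: proof of Lemma \ref{lem:random}}\label{app:random}

Let $G\sim G(n,p)$, $d=np$ and $c=\lceil2A\rceil+3$. By the Chernoff bound there is an absolute constant $\delta>0$ such that
\[ \Pr(\mathrm{Bin}(n',p)\leq\delta d)\leq e^{-0.9999d}\leq n^{-0.9998}\quad\text{whenever } n'=(1-o(1))n. \]
Put $T_0=\{v:d_G(v)\leq\delta d\}$ and $T_1=\{v:d_G(v)<(1-\gamma/2)d\}$. Each of the following holds with probability $1-o(n^{-A})$. In (ii)--(iv) we bound the degrees in a fixed set using only the edges that leave it, which makes them independent.
\begin{itemize}
\item[(i)] All degrees are at most $Cd$, for a large $C=C(A)$. If $\Delta>\log^2n$, then $T_0=\emptyset$. Both follow from the Chernoff bound.
\item[(ii)] $|T_0|\leq n^{0.001}$. With $j=\lceil n^{0.001}\rceil$, the failure probability is at most $(en^{0.0002}/j)^j$.
\item[(iii)] $|T_1|\leq n/\log n$. The failure probability is at most $(e^{1-\Omega(d)}\log n)^{n/\log n}$.
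\item[(iv)] No tree in $G$ with at most $3c$ vertices contains $c$ vertices of $T_0$. The expected number of such trees is $O(nd^{3c}e^{-0.9999cd})$.
\item[(v)] If $\Delta\leq\log^2n$, then no two vertices have $c$ common neighbors. The failure probability is at most $n^{c+2}p^{2c}$.
\item[(vi)] The adjacency matrix $A_G$ satisfies $\|A_G-\E A_G\|=O(\sqrt d)$. Indeed, \cite[Theorem 5.2]{lr} states that for all $c_0,c_1>0$ there is $C_1$ such that, if $d\geq c_0\log n$, this operator norm is at most $C_1\sqrt d$ with probability at least $1-n^{-c_1}$.
\end{itemize}

Take $\e=\min\{\gamma,1/c,\delta/(4C)\}$ and let $H$ be a $\gamma$-subgraph. Then $T\subseteq T_0$. By (iv), every cluster has fewer than $c$ vertices, and every vertex is within distance two of fewer than $c$ vertices of $T$. By (v), a vertex outside $T$ then has at most $c^2\leq\eta\Delta$ neighbors in $T^+$. Together with (i) and (ii) this gives (M2).

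For (M1), (vi) gives $f^{\mathsf T}A_Gg\leq d|f||g|/n+O(\sqrt d)\|f\|\|g\|$ for all $f,g\geq0$. Write $f=f_0+f_1$, where $f_1=f1_{T_1}$. Vertices outside $T_1$ have degree at least $(1+\gamma)d/2$ in $H$. So $f_0$ contributes at most
\[ \frac{2}{1+\gamma}\cdot\frac{|f||g|}{n}+O(d^{-1/2})\|f\|\|g\| \]
to the left side of (M1). Vertices outside $T$ have degree at least $\e d$, so $f_1$ contributes $O(|f_1||g|/n+d^{-1/2}\|f\|\|g\|)$. By (iii) and Cauchy--Schwarz, $|f_1||g|/n\leq\|f\|\|g\|/\sqrt{\log n}$. As $2/(1+\gamma)\leq2-\e$, (M1) follows. \qed

\end{document}
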